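\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Product growth by a uniqueness argument]{Product growth in modular abelian independence groups by a uniqueness argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the product-growth theorem of Aliabadi and Losonczy. The theorem asserts that
\[
\rho(XY)\geq\min\{\mu(G),\rho(X)+\rho(Y)-1\}
\]
for nonempty sets \(X,Y\) of finite rank in a modular abelian independence group \(G\), and it refines this bound by means of a flat stabilized by a submonoid. We show that, among the pairs of sets whose product lies in the closure of \(XY\), exactly one is extremal. Being unique, this pair is invariant, and its two members are the required flat and submonoid. The argument needs no \(e\)-transform, no iteration, and no passage to a generated submonoid. It extends to nonabelian groups whose matroid is invariant on both sides. We also give brief proofs of the two accompanying characterization theorems for matchings.
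\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let \(X\) and \(Y\) be nonempty finite subsets of a multiplicative group \(G\). When \(G\) has prime order \(p\), the Cauchy--Davenport theorem \cite{Davenport} gives \(|XY|\geq\min\{p,|X|+|Y|-1\}\). For arbitrary \(G\), Olson \cite{Olson} found a nonempty set \(S\subseteq XY\) and a finite subgroup \(H\), stabilizing \(S\) on one side, with \(|S|\geq |X|+|Y|-|H|\). Eliahou and Lecouvey \cite{ELlinear} proved the analogue for subspaces in a field extension.

Aliabadi and Losonczy \cite{AL} recently brought sets and subspaces into one framework. They consider an \emph{independence group}, that is, a group carrying a finitary matroid invariant under left translation. Write \(\rho\) for rank and \(\cl\) for closure, and let \(\mu(G)\) be the least finite rank greater than one attained by a submonoid. Their main product theorem \cite[Theorem~7.14]{AL} concerns nonempty finite-rank sets \(X,Y\) in a modular abelian independence group. It provides a nonempty flat \(S\subseteq\cl(XY)\) and a flat submonoid \(M\) with \(SM=S\) and
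\[
\rho(X)+\rho(Y)-\rho(S)\,\leq\,\rho(M)\,\leq\,\rho(S)\,\leq\,\rho(XY),
\]
together with the resulting bound
\[
\rho(XY)\,\geq\,\min\{\mu(G),\rho(X)+\rho(Y)-1\}.
\]
We reprove both assertions in Theorem~\ref{main}.

The proof in \cite{AL}, which is the only one we know of, builds \(S\) and \(M\) in stages. A matroid version of the \(e\)-transform is shown to satisfy five conditions and is iterated until it reaches a pair with \(SR=S\) \cite[Theorem~6.2]{AL}. The submonoid generated by \(R\) is shown to have finite rank \cite[Lemma~7.3]{AL}. Its closure is shown to be a submonoid again \cite[Lemma~7.8]{AL}, and finally to stabilize \(S\).

We replace all of these stages by one observation. Consider the pairs \((S,M)\) of nonempty flats with \(1\in M\) and \(SM\subseteq\cl(XY)\). Maximize \(\rho(S)+\rho(M)\), and then \(\rho(S)\). By modularity, \emph{the maximizing pair is unique}. But \((Sg,g^{-1}M)\) is a maximizing pair for every \(g\in M\). So \(M\) is already a subgroup, and it stabilizes \(S\).

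The ingredients are classical. Combining a pair with one of its translates by union and intersection is due to Kemperman \cite{Kemperman}; see \cite{DeVosCritical} for the general form of this operation and its history. The principle that an extremal set is a subgroup because it equals the translates that it meets belongs to Hamidoune's theory of atoms \cite{Hamidoune}, a linear version of which appears in \cite{BSZ}. The arguments closest to ours are the proof of the linear Olson theorem in \cite{ELlinear}, modeled on \cite{Olson}, and DeVos's proof of a Cauchy--Davenport bound in arbitrary groups \cite{DeVos}. Both compare pairs by their total size and then by the size of one member, and both choose between two Kemperman transforms. Our contribution is to recast this method as a uniqueness statement, free of such case distinctions, and to apply it to independence groups.

Section~\ref{prelims} fixes terminology and records one elementary lemma. Section~\ref{growth} contains the proof of the product-growth theorem, followed by its nonabelian extension. Section~\ref{matchings}, on which that proof does not depend, recovers the characterizations in \cite{AL} of the matching property and of matched pairs. No result of \cite{AL} is assumed anywhere.

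\section{Preliminaries}\label{prelims}

Our terminology is that of \cite{AL}. A \emph{finitary matroid} on a set \(E\) is a nonempty family of subsets, called \emph{independent}, such that a set is independent exactly when all of its finite subsets are, and such that the usual exchange axiom holds for finite independent sets. A \emph{basis} of \(U\subseteq E\) is a maximal independent subset of \(U\), and the \emph{rank} \(\rho(U)\) is the common cardinality of these bases. The \emph{closure} \(\cl(U)\) consists of \(U\) and all \(x\) for which \(I\cup\{x\}\) is dependent for some independent \(I\subseteq U\). A \emph{flat} is a set equal to its closure.

Only the following textbook facts are needed (see, for instance, \cite{Mirsky}).
\begin{itemize}
\item[(M1)] Every independent subset of \(U\) extends to a basis of \(U\). In particular, rank is monotone.
\item[(M2)] Any intersection of flats is a flat, and \(\cl(U)\) is the smallest flat containing \(U\). We have \(\rho(\cl(U))=\rho(U)\), and \(\cl(U_0)=\cl(U)\) for each basis \(U_0\) of \(U\).
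\item[(M3)] Adjoining a new element to a flat \(F\) of finite rank raises the rank by one. Hence \(F\) is the only set of rank at most \(\rho(F)\) that contains \(F\).
\end{itemize}

\begin{definition}
An \emph{independence group} is a group \(G\) with a finitary matroid on \(G\) whose independent sets are preserved by left translations. It is \emph{modular} if
\[
\rho(F\cup F')+\rho(F\cap F')=\rho(F)+\rho(F')
\]
for any two flats \(F,F'\). We denote by \(\mu(G)\) the least rank of a submonoid \(H\) with \(1<\rho(H)<\infty\), and we put \(\mu(G)=\infty\) if there is no such \(H\).
\end{definition}

Left translations preserve ranks and carry flats to flats. In particular, every singleton has rank one unless \(\rho(G)=0\), in which case \(G\) is the only flat. A \emph{flat subgroup} is a subgroup that is also a flat.

The next lemma, a variant of \cite[Lemma~6.1]{AL}, lets us replace the factors of a product by their closures.

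\begin{lemma}\label{closure}
Let \(C\) be a flat in an abelian independence group. If \(UV\subseteq C\), then \(\cl(U)\cl(V)\subseteq C\).
\end{lemma}

\begin{proof}
The flat \(\bigcap_{u\in U}u^{-1}C\) contains \(V\), and therefore \(\cl(V)\). Thus \(U\cl(V)\subseteq C\). Now treat the other factor in the same way.
\end{proof}

\section{The Extremal Pair and Product Growth}\label{growth}

Here we fix a flat \(C\) and ask how large two sets can be if their product lies in \(C\). The answer is that the largest sum of ranks is attained by a subgroup and a flat that it stabilizes.

\begin{proposition}\label{extremal}
Let \(C\) be a nonempty flat of finite rank in a modular abelian independence group \(G\). There are a nonempty flat \(S\subseteq C\) and a flat subgroup \(M\) such that \(SM=S\), \(\rho(M)\leq\rho(S)\), and
\[
\rho(U)+\rho(V)\,\leq\,\rho(S)+\rho(M)
\]
for all nonempty sets \(U,V\) with \(UV\subseteq C\).
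\end{proposition}

\begin{proof}
We may assume that \(\rho(G)>0\), since otherwise \(S=M=G\) will do. Call a pair \((U,V)\) of nonempty sets \emph{admissible} if \(UV\subseteq C\), and call \(\rho(U)+\rho(V)\) its \emph{weight}. Each member of such a pair has a translate inside \(C\), so there is a largest weight \(w\leq2\rho(C)\). Let \(k\) be the largest rank of a member of an admissible pair of weight \(w\). Since \((C,\{1\})\) is admissible,
\begin{equation}\label{half}
2k\,\geq\,w\,>\,\rho(C).
\end{equation}

Call an admissible pair \((S,M)\) \emph{extremal} if \(S\) and \(M\) are flats and
\[
1\in M,\qquad \rho(S)=k,\qquad \rho(M)=w-k.
\]
To obtain one, take an admissible pair \((U,V)\) of weight \(w\), ordered so that \(\rho(U)=k\). By Lemma~\ref{closure} we may take \(U\) and \(V\) to be flats, and then \((Uv,v^{-1}V)\) is extremal for any \(v\in V\).

We claim that there is only one extremal pair. Let \((S,M)\) and \((S',M')\) be extremal. As \(1\in M\cap M'\), both \(S\) and \(S'\) lie in \(C\). They meet, because modularity and \eqref{half} give \(\rho(S\cap S')\geq 2k-\rho(C)>0\). Hence
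\[
(S\cup S',\,M\cap M')\qquad\text{and}\qquad(S\cap S',\,M\cup M')
\]
are admissible. By modularity their weights add up to \(2w\), so each has weight \(w\). The first pair shows that \(\rho(S\cup S')\leq k\), whence \(S=S'\) by (M3). The second then shows that \(\rho(M\cup M')=w-k\), whence \(M=M'\). This proves the claim.

Let \((S,M)\) be the extremal pair. For each \(g\in M\), the pair \((Sg,g^{-1}M)\) is extremal too, so \(Sg=S\) and \(g^{-1}M=M\). Thus \(SM=S\) and \(M\) is a subgroup. The required inequalities follow from \eqref{half} and the definition of \(w\).
\end{proof}

The product-growth theorem is now immediate. We state it with ``subgroup'' where \cite[Theorem~7.14]{AL} has ``submonoid.''

\begin{theorem}[Product growth]\label{main}
Suppose that \(X\) and \(Y\) are nonempty sets of finite rank in a modular abelian independence group \(G\). Then the following hold.
\begin{itemize}
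\item[(i)] \(\rho(XY)\geq\min\{\mu(G),\rho(X)+\rho(Y)-1\}\).
\item[(ii)] Some nonempty flat \(S\subseteq\cl(XY)\) and some flat subgroup \(M\) of finite rank satisfy \(SM=S\) and
\[
\rho(X)+\rho(Y)-\rho(S)\,\leq\,\rho(M)\,\leq\,\rho(S)\,\leq\,\rho(XY).
\]
In particular, \(\rho(M)>1\) whenever \(\rho(XY)<\rho(X)+\rho(Y)-1\).
\end{itemize}
\end{theorem}

\begin{proof}
If \(X_0\) and \(Y_0\) are bases of \(X\) and \(Y\), then Lemma~\ref{closure} places \(XY\) in the closure of the finite set \(X_0Y_0\). So \(C=\cl(XY)\) has finite rank. Proposition~\ref{extremal}, with \((U,V)=(X,Y)\), gives (ii). If \(\rho(XY)<\rho(X)+\rho(Y)-1\), then \(\rho(M)>1\), and so \(\rho(XY)\geq\rho(M)\geq\mu(G)\). This gives (i).
\end{proof}

Note that \(S\) and \(M\) depend only on the flat \(\cl(XY)\), and not on the factors \(X\) and \(Y\).

\begin{remark}[Nonabelian groups]\label{nonabelian}
Let \(G\) be a modular independence group, possibly nonabelian, in which right translations also preserve independence. Lemma~\ref{closure} remains valid: for the second factor, use the flat \(\bigcap_{v\in\cl(V)}Cv^{-1}\). The only remaining use of commutativity above was to order the pair \((U,V)\) so that \(\rho(U)=k\), and this can be arranged by passing to the opposite group if necessary. Hence Theorem~\ref{main}(i) holds for \(G\) as stated, and (ii) holds with ``\(SM=S\) or \(MS=S\).'' This includes Olson's theorem \cite{Olson} and its linear version for division rings \cite{ELlinear}.
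\end{remark}

\begin{example}
Left invariance alone is not enough for Remark~\ref{nonabelian}. Let \(H\) be a subgroup of order two in the symmetric group on three letters, and call a set independent if it meets each left coset of \(H\) at most once. Flats are unions of left cosets and rank counts cosets, so this independence group is modular. For \(y\notin H\), the sets \(X=yHy^{-1}\) and \(Y=\{y\}\) have ranks \(2\) and \(1\). Their product \(yH\) has rank \(1\), whereas the bound in (i) is \(2\).
\end{example}

\section{The Matching Property and Matched Pairs}\label{matchings}

We close with the two characterization theorems for matchings in \cite{AL}. Throughout this section, \(G\) is a modular abelian independence group.

\begin{definition}
Let \(A,B\) be flats of the same finite rank \(n\). Then \(A\) is \emph{matched to} \(B\) if, for all bases \(\mathcal A\) of \(A\) and \(\mathcal B\) of \(B\), some bijection \(f\colon\mathcal A\to\mathcal B\) satisfies \(af(a)\notin A\) for all \(a\in\mathcal A\). If this holds for all such \(A,B\) with \(1\notin B\), then \(G\) has the \emph{matching property}.
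\end{definition}

By an \emph{obstruction} for \((A,B)\) we mean a pair of sets \(S\subseteq A\) and \(R\subseteq B\) with
\[
SR\subseteq A\qquad\text{and}\qquad\rho(S)+\rho(R)>n.
\]
Both sets are then nonempty, and by Lemma~\ref{closure} their closures again form an obstruction.

\begin{lemma}\label{hall}
Let \(A,B\) be flats of finite rank \(n\). Then \(A\) is matched to \(B\) if and only if \((A,B)\) has no obstruction.
\end{lemma}

\begin{proof}
By Hall's theorem \cite{Hall}, a bipartite graph with two classes of size \(n\) lacks a perfect matching exactly when the classes have subsets \(I\) and \(J\), joined by no edge, with \(|I|+|J|>n\). Apply this to bases \(\mathcal A\) and \(\mathcal B\), joining \(a\) to \(b\) when \(ab\notin A\). Every such pair \((I,J)\) is an obstruction. Conversely, given an obstruction \((S,R)\), take bases \(I\) of \(S\) and \(J\) of \(R\), and extend them to bases of \(A\) and \(B\).
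\end{proof}

The following result is \cite[Theorem~7.5]{AL}. We deduce one direction from product growth, as Eliahou and Lecouvey \cite{ELgroups} did for finite subsets of groups. The construction in the other direction is the one used in \cite{AL}.

\begin{corollary}\label{property}
The matching property fails in \(G\) if and only if some submonoid \(H\) of finite rank satisfies \(1<\rho(H)<\rho(G)\).
\end{corollary}

\begin{proof}
Let \(A,B\) be flats of finite rank \(n\) such that \(1\notin B\) and \(A\) is not matched to \(B\). Choose an obstruction \((S,R)\) consisting of flats, and put \(Y=R\cup\{1\}\). By (M3), we have \(n<\rho(G)\) and \(\rho(Y)=\rho(R)+1\). Since \(SY\subseteq A\),
\[
\rho(SY)\,\leq\,n\,<\,\rho(S)+\rho(Y)-1.
\]
Theorem~\ref{main}(ii) yields a subgroup \(M\) with \(1<\rho(M)\leq n<\rho(G)\).

Conversely, let \(H\) be as in the statement, with rank \(n\). Choose a basis \(J\cup\{1\}\) of \(H\), where \(|J|=n-1\), and an element \(x\notin\cl(H)\). The set \(J\cup\{1,x\}\) is independent, so \(A=\cl(H)\) and \(B=\cl(J\cup\{x\})\) have rank \(n\), and \(1\notin B\). As \(HJ\subseteq H\) and \(2n-1>n\), the pair \((H,J)\) is an obstruction for \((A,B)\).
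\end{proof}

Our last result combines Theorems~6.4 and~6.8 of \cite{AL}. Here the stabilizing set has to be found inside a prescribed flat. For this purpose we follow \cite{ALDyson,AL} and use the \(e\)-transform. A single application to a largest obstruction suffices, and the identity need not be adjoined to \(B\).

\begin{theorem}\label{criterion}
For flats \(A,B\) of finite rank \(n\), the following are equivalent.
\begin{itemize}
\item[(i)] \(A\) is matched to \(B\).
\item[(ii)] \(\rho(S)+\rho(R\cap B)\leq n\) for all nonempty flats \(S\subseteq A\) and \(R\subseteq\cl(B\cup\{1\})\) with \(SR=S\).
\item[(iii)] \(\rho(S)+\rho(R)\leq n\) for all nonempty flats \(S\subseteq A\) and \(R\subseteq B\) with \(SR=S\).
\end{itemize}
\end{theorem}

\begin{proof}
If \((S,R)\) violates (ii), then \((S,R\cap B)\) is an obstruction. So (i) implies (ii), of which (iii) is a special case.

Suppose that (i) fails, and choose an obstruction \((S,R)\), consisting of flats, with \(\rho(S)\) as large as possible. For \(e\in S\), consider the sets \(S\cup eR\subseteq A\) and \(R\cap e^{-1}S\subseteq B\). Their product lies in \(SR\) by commutativity, and the sum of their ranks is
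\[
\rho(S\cup eR)+\rho(S\cap eR)\,=\,\rho(S)+\rho(R).
\]
They therefore form an obstruction, and maximality together with (M3) gives \(eR\subseteq S\). Thus \(SR\subseteq S\). For each \(r\in R\), the flat \(Sr\subseteq S\) has the same rank as \(S\), and so equals \(S\). Hence \(SR=S\), and (iii) fails.
\end{proof}

\end{document}
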